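\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cC}{{\mathscr C}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

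\begin{document}
\title{The optimal genus bound for modified diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $m$-th modified diagonal of a smooth projective $n$-fold is torsion for $m>n+g$ if the variety is swept out by curves of genus $g$, or by abelian varieties of dimension $g$, through points equivalent to the base point. The bound is optimal for all $n$ and $g$. We also give necessary and sufficient conditions for vanishing on projective bundles and blow-ups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a smooth projective variety $X$ of dimension $n>0$ and a point $a\in X$. To a non-empty $I\subset\{1,\ldots,m\}$ one attaches the copy $\Delta^m_I(X;a)$ of $X$ in $X^m$ on which the coordinates indexed by $I$ agree and the other coordinates equal $a$. The \emph{$m$-th modified diagonal} is
\begin{equation}\label{gamma}
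\Gamma^m(X;a):=\sum_{I\neq\emptyset}(-1)^{m-|I|}\Delta^m_I(X;a).
\end{equation}
By multilinearity the definition extends to $0$-cycles $a$ of degree $1$. We write $\Gamma^m(X;a)\equiv0$ if the class of~\eqref{gamma} in the Chow group is torsion.

The first vanishing results, for $m=3$, are due to Gross and Schoen~\cite{GS} for hyperelliptic curves and to Beauville and Voisin~\cite{BV} for $K3$ surfaces. O'Grady~\cite{OG} asked when $\Gamma^m(X;a)\equiv0$ in general, and studied how vanishing passes to products, $\PP^r$-fibrations, blow-ups and double covers. He also answered the question in homology: over $\CC$ the homology class is torsion exactly when $m$ exceeds the sum of $n$ and the Albanese dimension.

In the Chow group, Moonen and Yin~\cite{MY} obtained $\Gamma^{g+2}\equiv0$ for curves of genus $g$ and $\Gamma^{2g+1}\equiv0$ for abelian varieties of dimension $g$. Voisin~\cite{Voi} obtained $\Gamma^{n+1}\equiv0$ for rationally connected varieties. Both papers settle O'Grady's conjecture on double covers. For an arbitrary $X$ there is the following theorem of Voisin~\cite{Voi}: if $X$ is swept out by irreducible curves of genus $g$ supporting a $0$-cycle equivalent to $a$, then $\Gamma^m(X;a)\equiv0$ for
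\begin{equation}\label{old}
m\ge(n+1)(g+1).
\end{equation}
The problem of finding the right threshold is raised again in Remark~2.31 of~\cite{Xu}. We will show that~\eqref{old} can be replaced by $m\ge n+g+1$, and by nothing smaller. The hypothesis on curves can be weakened as well.

\begin{dfn}
Let $z$ be an algebraically trivial cycle class, with rational coefficients, on a smooth projective variety $Y$. The \emph{abelian rank} of $z$ is the least dimension of an abelian variety $A$ such that $z=\Psi_*([y]-[0])$ for some $y\in A$ and some correspondence $\Psi$ from $A$ to $Y$. We let $g(X;a)$ be the abelian rank of $x-a$ for a very general point $x\in X$.
\end{dfn}

The number $g(X;a)$ is finite. It is a birational invariant and it is subadditive on products, see Subsection~\ref{subsec:appl}. Our main result is proved in Section~\ref{sec:curves}.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ and let $a$ be a $0$-cycle of degree $1$ on $X$. Then $\Gamma^m(X;a)\equiv0$ for all $m>n+g(X;a)$.
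\end{thm}

\begin{crl}\label{crl:cases}
We have $\Gamma^m(X;a)\equiv0$ for $m>n+g$ in each of the following cases.
\begin{enumerate}
\item A very general point of $X$ lies on a connected curve which supports a $0$-cycle equivalent to $a$, and whose components have geometric genera adding up to at most $g$.
\item For very general $x\in X$ there is a morphism $F\to X$, with $F$ smooth, projective and birational to an abelian variety of dimension at most $g$, whose image contains $x$ and a point equivalent to $a$.
\item The cycle $a$ is a point, and $X$ maps onto an abelian variety of dimension $g$ with rationally chain connected general fibre.
\item The cycle $a$ is a point, and $X$ is the symmetric product $C^{(n)}$ of a smooth projective curve of genus $g$.
\end{enumerate}
\end{crl}

This contains the three bounds $g+2$, $2g+1$ and $n+1$ recalled above. Item~(4) is in~\cite{OG} for $g\le2$ and a special base point. In case~(3), over $\CC$, the modified diagonal is therefore torsion in the Chow group as soon as it is torsion in homology.

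\begin{prp}\label{prp:sharp}
For all $n\ge1$ and $g\ge0$ there are complex pointed $n$-folds $(X,a)$ as in Item~(1), and as in Item~(4), with $\Gamma^{n+g}(X;a)\not\equiv0$.
\end{prp}

We deduce Theorem~\ref{thm:main} from a version with parameters of the nilpotence theorem of Voevodsky~\cite{Voe} and Voisin~\cite{Voi0}.

\begin{thm}\label{thm:family}
Let $S,Y$ be smooth projective varieties and $\alpha\in\CH(S\times Y)$. Suppose that the restriction of $\alpha$ to $\{s\}\times Y$ is algebraically trivial, of abelian rank at most $g$, for very general $s\in S$. Then for every $m$ the fibrewise power $\alpha^m\in\CH(S\times Y^m)$ is supported over a closed subset of $S$ of codimension at least $m-g$.
\end{thm}

In Voisin's proof of~\eqref{old}, each block of $g+1$ factors raises the codimension of the support by one. Theorem~\ref{thm:family} says that after the first $g$ factors each single factor does so. For a smooth family of curves this comes from a dimension count on the relative Jacobian. To allow arbitrary degenerations we prove a vanishing result for cycles of every dimension on the powers of each singular fibre. We then iterate a correspondence, as in Rost's nilpotence lemma (see~\cite{Bro}).

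In Section~\ref{sec:fib} we give a bound for fibrations, and we determine which modified diagonals of a projective bundle vanish, over a base of any dimension. In Section~\ref{sec:blow} we do the same for blow-ups. The answer shows that the proposition on blow-ups in~\cite{OG} needs a hypothesis on the normal bundle (Example~\ref{expl:normal}). That hypothesis holds in the applications made there.

We do not prove O'Grady's conjecture that $\Gamma^{2k+1}(X;a)\equiv0$, for suitable $a$, on a hyperk\"ahler variety of dimension $2k$. A birationally invariant bound such as ours cannot go below $3k+1$ in that case, see Remark~\ref{rmk:hk}. We also do not know whether $g(X;a)$ can be replaced in Theorem~\ref{thm:main} by the largest $k$ such that $(x-a)^{\times k}\neq0$ for some $x$.

\subsection{Conventions and notation}
The base field $\KK$ is algebraically closed and uncountable, of any characteristic. Chow groups have rational coefficients. They inject under field extension, so our vanishing results apply over any field once the hypotheses have been checked over such a $\KK$. Varieties are irreducible. Conventions for projective bundles and Segre classes are those of~\cite{Ful}. On the Chow group of an $m$-th power we let $\sym$ be the average over the symmetric group.

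\section{Preliminaries}
\subsection{}\label{subsec:families}
Let $S$ be a smooth projective variety. A \emph{family} over $S$ is a class $\alpha\in\CH(S\times Y)$, where $Y$ is smooth and projective. Its value at $s\in S$ is denoted by $\alpha_s\in\CH(Y)$. The product of $\alpha\in\CH(S\times Y)$ and $\beta\in\CH(S\times Y')$ is the intersection $\alpha\beta\in\CH(S\times Y\times Y')$ of their pull-backs. It is commutative up to a permutation of the factors, which we will ignore. Classes on $S$ are families with $Y$ a point.

We write $\alpha\in N^j$ if $\alpha$ is supported over a closed subset of $S$ of codimension at least $j$. Thus $N^j=0$ for $j>\dim S$.

Let $\bar\eta$ be the geometric generic point of $S$. For very general $s$ there is an isomorphism of fields $\KK\cong\overline{\KK(S)}$, over a countable field of definition of the data, which takes $\alpha_s$ to $\alpha_{\bar\eta}$; see Lemma~2.1 of~\cite{Vial}. The next claim is the principle of Bloch and Srinivas~\cite{BS}, in the form used in~\cite{Voi}.

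\begin{clm}\label{clm:support}
A family $\alpha$ lies in $N^1$ if and only if $\alpha_s=0$ for very general $s$, and then $\alpha_s=0$ for all $s$. Moreover $N^1\cdot N^j\subset N^{j+1}$.
\end{clm}
\begin{proof}
Suppose that $\alpha$ is supported over a closed $Z\neq S$. Every point of $S$ is equivalent to a $0$-cycle disjoint from $Z$, so all the $\alpha_s$ vanish. Conversely, if the very general $\alpha_s$ vanishes then so does $\alpha_{\bar\eta}$, and the localization sequence gives $\alpha\in N^1$.

By~\cite{dJ} an element of $N^j$ is a sum of classes $i_*\beta$, where $i\colon Z\to S$ is a morphism from a smooth projective variety of dimension at most $\dim S-j$. For $\alpha\in N^1$ we have $\alpha\cdot i_*\beta=i_*(i^*\alpha\cdot\beta)$. By the first part $i^*\alpha$ is supported over a proper closed subset of $Z$.
\end{proof}

\subsection{}
Following~\cite{Voi}, consider the family
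\[
\delta_X:=\Delta_X-X\times a\in\CH(X\times X),
\]
whose value at $x$ is $x-a$. Expanding $\delta_X^m\in\CH(X\times X^m)$ shows that its push-forward to $X^m$ is $\Gamma^m(X;a)$. The following is essentially Proposition~2.2 of~\cite{Voi}.

\begin{clm}\label{clm:product}
Let $a$ be a point and $\dim X>0$. Then $\Gamma^m(X;a)\equiv0$ if and only if every product of $m$ families over $X$ vanishing at $a$ is zero. In that case every product of $m-1$ such families lies in $N^1$.
\end{clm}
\begin{proof}
Since $\delta_X$ vanishes at $a$, the condition is sufficient. Suppose that $\Gamma^m(X;a)\equiv0$, so that $m\ge2$. Separating the sets $I$ which contain the first index from the others gives
\[
\Gamma^m(X;a)=\delta_X^{m-1}-a\times\Gamma^{m-1}(X;a).
\]
Hence $\delta_X^{m-1}$ is supported over $a$, and $\delta_X^m=0$. Now a family $\alpha\in\CH(X\times Y)$ with $\alpha_a=0$ is the image of $\delta_X$ under the correspondence $\alpha$ acting on the second factor. So a product of $k$ such families is the image of $\delta_X^k$ under a correspondence acting on $X^k$. Both assertions follow.
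\end{proof}

\subsection{}\label{subsec:rank}
The abelian rank does not increase under correspondences. It is subadditive, as one sees by taking products of abelian varieties. A divisor of degree $0$ on a smooth curve of genus $g$ has abelian rank at most $g$: use the Poincar\'e bundle. The next claim goes in the opposite direction.

\begin{clm}\label{clm:linear}
Let $z\in\CH(Y)$ have abelian rank $g>0$. There are a smooth connected projective curve $C$, an abelian subvariety $B\subset\Pic^0(C)$ of dimension $g$, a divisor $w$ whose class lies in $B$, and $\Phi\in\CH(C\times Y)$, such that $z=\Phi_*w$.
\end{clm}
\begin{proof}
We may assume that $Y$ is an abelian variety of dimension $g$ and $z=[y]-[0]$. Choose $i\colon C\to Y$ inducing a surjection $\Pic^0(C)\to Y$. Choose $B$ mapping isogenously to $Y$, and $w\in B$ mapping to $y$.

Let $I\subset\CH_0(Y)$ be the ideal of classes of degree $0$, for the Pontryagin product. Then $I/I^{*2}=Y(\KK)\otimes\QQ$, and $I^{*(g+1)}=0$ by Bloch~\cite{Blo}. Push-forward $[2]_*$ by the duplication map acts on $I^{*k}/I^{*(k+1)}$ as $2^k$. Hence
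\[
P:=\prod_{k=2}^g\frac{[2]_*-2^k}{2-2^k}
\]
kills $I^{*2}$. The logarithm $\lambda:=\log[y]\in I$ satisfies $[2]_*\lambda=2\lambda$ and $\lambda-i_*w\in I^{*2}$. Thus $\lambda=P(i_*w)$. Finally $z=u*\lambda$, where $u=\sum_{k\ge1}\lambda^{*(k-1)}/k!$. Pontryagin multiplication by the fixed $0$-cycle $u$ is a linear combination of translations, so we may take $\Phi=(u\,*)\circ P\circ i_*$.
\end{proof}

\section{Families of curves}\label{sec:curves}
This section contains the proofs of all the numbered statements of the introduction.

\subsection{Preliminary computations}
Let $D,D'$ be smooth projective curves, possibly disconnected, over an algebraically closed field. Here $\Pic^0$ parametrizes line bundles of degree $0$ on each component.

\begin{prp}\label{prp:permanent}
Let $\phi$ be a divisor class on $D\times D'$ and $B\subset\Pic^0(D')$ an abelian subvariety. Suppose that $\phi_x\in B$ for every $x\in D$. If $m>c+\dim B$ then
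\[
\sym\circ\,\phi^{\times m}_*\colon\CH_c(D^m)\longrightarrow\CH_c(D'^m)
\]
is zero.
\end{prp}
\begin{proof}
Let $\beta\colon D\to B$ be the morphism $x\mapsto\phi_x$. Let $\beta'\colon D'\to B^\vee$ be an Albanese map followed by the dual of the inclusion of $B$. By the see-saw principle
\[
\phi=(\beta\times\beta')^*\ell+\lambda\times D',
\]
where $\ell$ is the class of the Poincar\'e bundle on $B\times B^\vee$ and $\lambda\in\CH^1(D)$.

The group $\CH_c(D^m)$ is spanned by the images of smooth projective varieties $Z$ of dimension $c$ under morphisms $(x_1,\ldots,x_m)\colon Z\to D^m$. Let $y_1,\ldots,y_m$ be the projections of $D'^m$, and let $\phi_{ij}$ be the pull-back of $\phi$ to $Z\times D'^m$ by $(x_i,y_j)$. The image of $Z$ under $\sym\circ\,\phi_*^{\times m}$ is a multiple of the push-forward of the permanent of $(\phi_{ij})$. By inclusion and exclusion,
\begin{equation}\label{permanent}
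m!\sum_{\sigma}\prod_{i=1}^m\phi_{i,\sigma(i)}
=\sum_{I,J\subset\{1,\ldots,m\}}(-1)^{|I|+|J|}\Big(\sum_{i\in I,\,j\in J}\phi_{ij}\Big)^m .
\end{equation}
Indeed the only monomials surviving on the right are those which involve every row and every column. Since the Poincar\'e bundle is additive in each variable,
\[
\sum_{i\in I,\,j\in J}\phi_{ij}
=\Big(\sum_{i\in I}\beta x_i,\ \sum_{j\in J}\beta'y_j\Big)^*\ell+|J|\sum_{i\in I}x_i^*\lambda .
\]
This divisor is pulled back from $Z\times B^\vee$, which has dimension less than $m$. So every term on the right of~\eqref{permanent} vanishes.
\end{proof}

\subsection{Degenerate fibres}
Let $S$ be a projective variety and $U,V$ projective $S$-schemes. A \emph{flat correspondence} from $U$ to $V$ is a formal $\QQ$-linear combination of diagrams
\[
U\overset{p}{\longleftarrow}W\overset{q}{\longrightarrow}V
\]
of projective $S$-schemes, with $p$ flat of constant relative dimension. We call it \emph{finite} if the maps $p$ are finite. It acts on Chow groups by $q_*p^*$. Flat correspondences are composed by fibre products, compatibly with this action (Proposition~1.7 of~\cite{Ful}). They can be restricted to fibres over $S$. By multilinearity a flat correspondence $\theta$ has a power $\theta^{\times m}$ from $U^m$ to $V^m$. In this subsection and the next, powers of $S$-schemes are taken over $S$.

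Suppose that $S$ is smooth, and let $C$ be a smooth geometrically connected projective curve over $\KK(S)$. A \emph{model} of $C$ is a flat projective $S$-scheme with generic fibre $C$. Its geometric fibres are connected, by Zariski's connectedness theorem. They may be reducible and non-reduced.

\begin{prp}\label{prp:fibre}
Let $\theta$ be a finite flat correspondence between two models $\cC$ and $\cC'$ of $C$. Suppose that the induced element of $\operatorname{End}(\Pic^0(C))\otimes\QQ$ has image of dimension at most $g$. Let $\epsilon\colon\cC\to\cC$ be the projection to $S$ followed by a section, and put $\pi:=\theta\circ(\Id-\epsilon)$. Then for every geometric point $s$ of $S$ and every $m>c+g$ the map
\[
\sym\circ\,(\pi_s^{\times m})_*\colon\CH_c(\cC_s^m)\longrightarrow\CH_c(\cC_s'^m)
\]
is zero.
\end{prp}
\begin{proof}
Let $\nu\colon D\to\cC_s$ and $\nu'\colon D'\to\cC'_s$ be the normalizations of the reduced fibres. Choose a point $x_i$ on each component $D_i$ of $D$. Since $\cC_s$ is connected, there is a divisor $w_i$, of degree $0$ on each component of $D$, such that $\nu_*w_i=\nu(x_i)-\epsilon\nu(x_i)$ as cycles. Put
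\[
\rho:=\Delta_D+\sum_iD_i\times(w_i-x_i).
\]
Then $\nu\circ\rho=(\Id-\epsilon)\circ\nu$, and $\rho_x\in\Pic^0(D)$ for all $x\in D$.

The composition $\theta_s\circ\nu$ defines a $1$-cycle on $D\times\cC'_s$. Write it as $(\Id\times\nu')_*\tau$, with $\tau$ a divisor on $D\times D'$. Multiplying $\theta$ by an integer we may assume that $\tau$ has integer coefficients. As $D^m$ is smooth, the action of $(\theta_s\circ\nu)^{\times m}$ is computed by intersecting with the exterior power of that $1$-cycle (Section~8.1 of~\cite{Ful}). Hence
\[
(\pi_s^{\times m})_*\circ\nu^{\times m}_*=\nu'^{\times m}_*\circ(\tau\circ\rho)^{\times m}_* .
\]
The map $\nu_*^{\times m}$ is surjective. The values of $\tau\circ\rho$ lie in the image $B$ of $\tau_*\colon\Pic^0(D)\to\Pic^0(D')$. By Proposition~\ref{prp:permanent} it remains to prove that $\dim B\le g$.

We use $\ell$-adic cohomology. Finite flat correspondences act on it through the trace, compatibly with base change. The map $\nu'^*\colon H^1(\cC_s')\to H^1(D')$ is surjective. Thus, on $H^1$,
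\[
2\dim B=\rk(\tau^*\nu'^*)=\rk(\nu^*\theta_s^*).
\]
Map a strictly henselian trait to $S$, with generic point over the generic point and closed point over $s$. Let $\spe$ denote the resulting specialization maps from $H^1(\cC_s)$ and $H^1(\cC'_s)$ to $H^1(C_{\bar\eta})$. After a finite extension of the trait, the pull-back of $\cC$ is dominated by a semistable model $\cC^+$ of $C$. Then $\spe$ factors as
\[
H^1(\cC_s)\longrightarrow H^1(\cC_s^+)\hookrightarrow H^1(C_{\bar\eta}).
\]
Every component of $\cC_s$ is dominated by a component of $\cC_s^+$, so $\ker\spe\subset\ker\nu^*$. Therefore
\[
\rk(\nu^*\theta_s^*)\le\rk(\spe\circ\,\theta_s^*)=\rk(\theta_{\bar\eta}^*\circ\spe)\le2g.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:family} applied to $\delta_X$, because $N^{n+1}=0$. We prove Theorem~\ref{thm:family}. If the very general $\alpha_s$ is zero, Claim~\ref{clm:support} gives the result, so we assume that it is not. Put $d:=\dim S$. By the projection formula we may replace $S$ by a smooth projective variety mapping onto it with finite degree.

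\smallskip
\noindent\emph{Step 1: a chain of models.}
Apply Claim~\ref{clm:linear} to $\alpha_{\bar\eta}$, see Subsection~\ref{subsec:families}. We get $C,B,w,\Phi$ with $\Phi_*w=\alpha_{\bar\eta}$ and $\dim B\le g$. Let $\theta$ be a $\QQ$-divisor on $C\times C$ inducing a projector of $\Pic^0(C)$ onto $B$, up to isogeny. In particular $\theta_*w=w$. We discard the components of $\Phi$ and $\theta$ which do not dominate the first factor, since they act trivially on $0$-cycles. The remaining ones are flat over $C$. Replace $S$ by a generically finite cover, for the moment possibly singular, over whose function field $K$ all these components and all points of $w$ are defined. Fix a point $o\in C(K)$.

Let $V$ be a projective $S$-scheme, and suppose given finitely many subschemes of $C\times V_K$ which are flat over $C$. They extend to flat families of subschemes of $V$ over some integral projective $S$-scheme with generic fibre $C$. Indeed, take any projective $S$-scheme $U$ with generic fibre $C$, and then the closure of $C$ in the product over $S$ of $U$ with copies of $\Hilb(V/S)$.

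Apply this to $\Phi$, with $V=S\times Y$, to get a scheme $\cC_{d+1}$. Then apply it to $\theta$, with $V=\cC_i$, to get $\cC_{i-1}$, for $i=d+1,\ldots,1$. We obtain a flat correspondence $\Phi$ from $\cC_{d+1}$ to $S\times Y$, and finite flat correspondences $\theta_i$ from $\cC_{i-1}$ to $\cC_i$.

By flattening~\cite{RG} there is a projective birational $S'\to S$ over which the strict transforms of the $\cC_i$ are flat. We can also arrange that $o$ and the points of $w$ extend to sections of each of them. A scheme flat over the strict transform of $\cC_{i-1}$ is flat over $S'$, so any $S'$-morphism from it to $\cC_i\times_SS'$ factors through the strict transform of $\cC_i$. Thus our correspondences pull back to the strict transforms. Finally we pass to a smooth projective alteration of $S'$, see~\cite{dJ}, and call it $S$ again.

Now the $\cC_i$ are models of $C$. Let $\epsilon$ be the projection onto the section $o$, and $\pi_i:=\theta_i\circ(\Id-\epsilon)$. We have a chain of flat correspondences
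\begin{equation}\label{chain}
S\xrightarrow{\ w\ }\cC_0\xrightarrow{\ \pi_1\ }\cC_1\longrightarrow\cdots\xrightarrow{\pi_{d+1}}\cC_{d+1}\xrightarrow{\ \Phi\ }S\times Y.
\end{equation}

\smallskip
\noindent\emph{Step 2: moving the support.}
Fix $m>g$. Let $F^j\subset\CH_d(\cC_i^m)$ be spanned by the subvarieties whose image in $S$ has codimension at least $j$. We claim that
\begin{equation}\label{shift}
\sym\circ\,(\pi_i^{\times m})_*(F^j)\subset F^{j+1}\qquad\text{for }0\le j<m-g.
\end{equation}
Let $Z\subset\cC_{i-1}^m$ be a subvariety of dimension $d$, with image $T\subset S$. The image of $[Z]$ is supported over $T$, so we may assume that $T$ has codimension exactly $j$. The generic fibre of $Z\to T$ then has dimension $j$. By Proposition~\ref{prp:fibre} the image of $[Z]$, as a class on $\cC_i^m\times_ST$, vanishes over the generic point of $T$. Hence it is supported over a proper closed subset of $T$. This proves~\eqref{shift}.

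Let $u_i\in\CH_d(\cC_i^m)$ be the image of $[S]$ under the $m$-th power of $\pi_i\circ\cdots\circ\pi_1\circ w$. These classes are symmetric, so $u_i=\sym\circ\,(\pi_i^{\times m})_*u_{i-1}$. Applying~\eqref{shift} repeatedly we find that $u_i\in F^{\min(i,m-g)}$. Since $F^{d+1}=0$, it follows that $u_{d+1}\in F^{m-g}$.

\smallskip
\noindent\emph{Step 3: comparison with $\alpha$.}
Let $\alpha'\in\CH(S\times Y)$ be the image of $[S]$ under~\eqref{chain}. The product of $m$ families is the Gysin pull-back of their exterior product along the diagonal $S\to S^m$. For schemes flat over $S$ this pull-back is the class of the fibre product. Hence
\[
\alpha'^m=(\Phi^{\times m})_*u_{d+1}\in N^{m-g}
\]
for every $m>g$. Over the generic point $\alpha'$ equals $\Phi_*\theta_*^{d+1}w=\Phi_*w$, so $\alpha-\alpha'\in N^1$. Now $\alpha^m$ is a sum of products $\alpha'^k(\alpha-\alpha')^{m-k}$. By Claim~\ref{clm:support} such a product lies in $N^{\max(k-g,0)+m-k}\subset N^{m-g}$. \qed

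\subsection{Applications}\label{subsec:appl}
We begin with three properties of $g(X;a)$, which follow from Subsection~\ref{subsec:rank}. First,
\[
g(X\times Y;a\times b)\le g(X;a)+g(Y;b),
\]
because $(x,y)-a\times b=(x-a)\times y+a\times(y-b)$. Secondly, if $f\colon X\dashrightarrow Y$ is dominant then $g(Y;f_*a)\le g(X;a)$, where $f_*$ is the action of the closure of the graph. In particular $g(X;a)$ is a birational invariant.

Thirdly, let $f\colon X\to Y$ be surjective with rationally chain connected general fibre. Let $\sigma\in\CH(Y\times X)$ be the class of a multisection divided by its degree. Then
\begin{equation}\label{multi}
[x]=\sigma_{f(x)}
\end{equation}
for very general $x$, and hence for all $x$ by Claim~\ref{clm:support}. It follows that $g(X;a)=g(Y;f_*a)$.

\begin{proof}[Proof of Corollary~\ref{crl:cases}]
In each case we show that $g(X;a)\le g$.

(1) By connectedness, $x-a$ is a sum of images of divisors of degree $0$ on the normalized components of the curve.

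(2) The birational map from $F$ to the abelian variety is a morphism. By~\eqref{multi} the difference of any two points of $F$ has abelian rank at most $g$.

(3) This follows from the third property above.

(4) Let $u\colon C^{(k)}\to C^{(k+1)}$ add a fixed point, and let $v$ be the correspondence which removes one point in all possible ways. On $0$-cycles $vu=1+uv$. By induction on $k$, the polynomial $\prod_{i=1}^{k+1}(t-i)$ kills $vu$ on $\CH_0(C^{(k)})$. So $u$ has a left inverse on $0$-cycles given by a correspondence (compare~\cite{Col}). We may therefore assume that $n\ge2g-1$. Then $C^{(n)}$ is a projective bundle over the Jacobian, and we are in case~(3).
\end{proof}

\begin{expl}
Let $X\subset\PP^N_{\CC}$ have sectional genus $g$. Then $\Gamma^{n+g+1}(X;a)\equiv0$ for every point $a$. In fact either the line through $a$ and $x$ lies in $X$, or a general curve section through these points is reduced and connected, of arithmetic genus $g$.
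\end{expl}

\begin{expl}
Let $X\to Y$ be a double cover of a smooth complex rationally connected $n$-fold, and $a$ a ramification point. All ramification points are equivalent. Suppose that $Y$ is swept out by rational curves meeting the branch divisor transversally in $2g+2$ points, where $g\ge0$. Then $\Gamma^{n+g+1}(X;a)\equiv0$. The theorem on double covers of~\cite{MY,Voi} gives $\Gamma^{2n+1}(X;a)\equiv0$.
\end{expl}

\subsection{Sharpness}
We prove Proposition~\ref{prp:sharp}. For $g=0$ take $X=\PP^n$. Let $g\ge1$ and let $(C,p,x)$ be a very general complex curve of genus $g$ with two marked points. We first show that
\begin{equation}\label{nonzero}
(x-p)^{\times g}\neq0\quad\text{in }\CH_0(C^g).
\end{equation}
We use a degeneration of the kind by which Yin showed that the bound for curves is sharp, see~\cite{MY}.

Let $y\in\Pic^0(C)$ be the class of $x-p$. The cycle in~\eqref{nonzero} maps to $([y]-[0])^{*g}$. This class is defined in families of pointed curves of compact type, and its vanishing is preserved by specialization. Specialize to a chain of elliptic curves $E_1,\ldots,E_g$, with $p$ and $x$ at the two ends. Then $y$ becomes a point $(y_1,\ldots,y_g)$ of $\prod E_i$, which may be taken very general, and
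\[
([y]-[0])^{*g}=g!\,([y_1]-[0])\times\cdots\times([y_g]-[0]).
\]
As a family over $\prod E_i$, the right-hand side acts non-trivially on $H^{g,0}$. So it is not in $N^1$, and its very general value is not zero. This proves~\eqref{nonzero}.

Let $X=C\times\PP^{n-1}$, with $a$ a point over $p$. The curves $C\times\{t\}$ satisfy Item~(1). Multiply $n-1$ hyperplane classes, the divisor $\{x\}\times\PP^{n-1}$ and $g$ copies of the pull-back of $\delta_C$. These $n+g$ families vanish at $a$, and their product pushes forward to $(x-p)^{\times g}$. By Claim~\ref{clm:product}, $\Gamma^{n+g}(X;a)\not\equiv0$.

For $X=C^{(n)}$ and $a=np$ argue in the same way, with $n-1$ copies of the divisor $p+C^{(n-1)}$, the divisor $x+C^{(n-1)}$ and $g$ copies of the family $D\mapsto D-np$ of $0$-cycles on $C$. \qed

\begin{rmk}\label{rmk:hk}
Let $(Y,b)$ be a pointed hyperk\"ahler variety of dimension $2k$, with symplectic form $\omega$. The family $\delta_Y^k$ pulls $\omega^{\boxtimes k}$ back to $\omega^k\neq0$. So $(y-b)^{\times k}\neq0$ for very general $y$. On the blow-up of $y$, with exceptional divisor $E$, we get $E^{2k}\delta_Y^k\neq0$, and hence $\Gamma^{3k}\not\equiv0$.

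On the other hand a complex projective $K3$ surface $S$ is swept out by curves of genus $1$ meeting a rational curve. Thus $g(S;c)\le1$ for the Beauville--Voisin class $c$. By Subsection~\ref{subsec:appl}, every smooth projective variety birational to $S^{[k]}$ satisfies $\Gamma^{3k+1}\equiv0$ for the base class induced by $c$. The blow-up above shows that this is optimal.
\end{rmk}

\section{Fibrations}\label{sec:fib}
From now on base points are points, $X$ and $Y$ are smooth projective varieties of positive dimension, and a power of a family with exponent $\le0$ means $1$.

\subsection{A general bound}
\begin{prp}\label{prp:fib}
Let $f\colon X\to Y$ be a morphism, $n=\dim X$ and $b=f(a)$. Let $\sigma\in\CH(Y\times X)$ be a family of $0$-cycles with $\sigma_b=a$, such that $x-\sigma_{f(x)}$ has abelian rank at most $g$ for very general $x$. If $\Gamma^m(Y;b)\equiv0$ then $\Gamma^{m+n+g-1}(X;a)\equiv0$.
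\end{prp}
\begin{proof}
Write $\delta_X=\alpha+\beta$, where $\beta=f^*(\sigma-Y\times a)$. Claims~\ref{clm:product} and~\ref{clm:support} give $\beta^m=0$ and $\beta^{m-1}\in N^1$. Put $M=m+n+g-1$. By Theorem~\ref{thm:family}, $\alpha^{M-k}$ vanishes for $k\le m-2$ and lies in $N^n$ for $k=m-1$. So every term $\alpha^{M-k}\beta^k$ of $\delta_X^M$ is zero.
\end{proof}

The hypothesis on $\sigma$ holds if $f$ has a section through $a$ and its general fibre is a curve of genus $g$, or an abelian variety of dimension $g$. By~\eqref{multi} it holds with $g=0$ if $f$ is surjective with rationally chain connected general fibre. For projective bundles over curves and surfaces we recover those bounds of~\cite{OG} which make no assumption on Chern classes.

\subsection{$\PP^r$-bundles}
\begin{prp}\label{prp:bundle}
Let $\cF$ be a vector bundle of rank $r+1$ on $Y$. Let $\rho\colon X=\PP(\cF)\to Y$ be the projection and $b=\rho(a)$. Then $\Gamma^{m+r}(X;a)\equiv0$ if and only if
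\[
s_j(\cF)\cdot\delta_Y^{\,m-j}=0\qquad\text{for all }j\ge0.
\]
\end{prp}
\begin{proof}
Let $\zeta=c_1(\cO_X(1))$. The class $\zeta^{r+j}\rho^*\delta_Y^{m-j}$ is a product of at least $m+r$ families vanishing at $a$, and its push-forward by $\rho$ is $s_j(\cF)\delta_Y^{m-j}$. So the condition is necessary, by Claim~\ref{clm:product}.

Conversely write $\delta_X=\sum_{i=0}^r\zeta^i\rho^*\alpha_i$, with $\alpha_i\in\CH(Y\times X)$. Then $\alpha_0$ vanishes at $b$, so it is obtained from $\delta_Y$ by a correspondence on the second factor. Each term of $\delta_X^{m+r}$ has the form $\zeta^l\rho^*(\alpha_0^k\gamma)$ with $k+l\ge m+r$. Its push-forward by $\rho$ is $s_{l-r}(\cF)\alpha_0^k\gamma$, which is zero by hypothesis.
\end{proof}

For instance let $Y$ be a surface with $\Gamma^m(Y;b)\equiv0$. By Claim~\ref{clm:product} the only remaining condition is $c_2(\cF)\delta_Y^{m-2}=0$. It holds if $c_2(\cF)$ is a multiple of $b$.

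\section{Blow-ups}\label{sec:blow}
Let $V\subset Y$ be a smooth subvariety of codimension $e\ge2$, with normal bundle $\cN$. Let $f\colon X\to Y$ be the blow-up of $V$, let $a\in X$ and $b=f(a)$. We do not require $b$ to lie on $V$.

\subsection{The criterion}
\begin{prp}\label{prp:blow}
We have $\Gamma^m(X;a)\equiv0$ if and only if $\Gamma^m(Y;b)\equiv0$ and
\begin{equation}\label{segre}
s_j(\cN)\cdot(\delta_Y|_V)^{m-e-j}=0\qquad\text{for all }j\ge0,
\end{equation}
where $\delta_Y|_V\in\CH(V\times Y)$ is the restricted family.
\end{prp}
\begin{proof}
Let $i\colon E\to X$ be the exceptional divisor, $\rho\colon E\to V$ the projection and $\zeta=-i^*E$. Thus $\rho_*\zeta^{e-1+j}=s_j(\cN)$.

Suppose that $\Gamma^m(X;a)\equiv0$. Pushing forward gives $\Gamma^m(Y;b)\equiv0$. Let $G\in\CH(X\times V)$ be the class of the graph of $\rho$. It lies in $N^1$, so it vanishes at $a$. By Claim~\ref{clm:product},
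\[
G\cdot E^{e-1+j}\cdot f^*\delta_Y^{m-e-j}=0.
\]
Forgetting the factor $X$ gives~\eqref{segre}.

Conversely write $\delta_X=f^*\alpha+i_*\beta$, where $\alpha\in\CH(Y\times X)$ and $\beta$ is a polynomial in $\zeta$ with coefficients pulled back from $V\times X$. Since $i_*\beta$ vanishes at $a$, the family $\alpha$ vanishes at $b$. Hence $\alpha^m=0$. The other terms of $\delta_X^m$ are sums of classes
\[
i_*\big(\zeta^l\rho^*((\alpha|_V)^k\gamma)\big),\qquad k+l\ge m-1.
\]
The push-forward by $\rho$ of the class in parentheses is $s_j(\cN)(\alpha|_V)^k\gamma$, where $j=l-e+1$. As $k\ge m-e-j$, it vanishes by~\eqref{segre}. So $\delta_X^m$ pushes forward to zero on $X^m$.
\end{proof}

\subsection{The role of the normal bundle}
\begin{crl}\label{crl:blow}
Suppose that $b\in V$, that $\dim V>0$ and that $\Gamma^m(Y;b)\equiv0$ and $\Gamma^{m-e}(V;b)\equiv0$. If the Chern classes of $\cN$ are polynomials in divisor classes, then $\Gamma^m(X;a)\equiv0$.
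\end{crl}
\begin{proof}
The class in~\eqref{segre} is a sum of products of at least $m-e$ families over $V$ vanishing at $b$. Apply Claim~\ref{clm:product}.
\end{proof}

In~\cite{OG} this is stated with no condition on $\cN$. In the two applications given there, to $S^{[2]}$ and $S^{[3]}$, the class of $\cN$ in $K$-theory differs from the pull-back of $T_S$ by line bundles. Since $c_2(S)$ is a multiple of the square of an ample class~\cite{BV}, Corollary~\ref{crl:blow} covers them. In general some condition is needed.

\begin{expl}\label{expl:normal}
Let $S$ be a complex projective $K3$ surface and $c\in S$ a point on a rational curve. By~\cite{BV}, $\Gamma^3(S;c)\equiv0$ and products of two divisors lie in $\QQ c$. By Mumford's theorem $\CH_0(S)\neq\QQ c$, so there is a vector bundle $\cF$ with $\ch_2(\cF)\notin\QQ c$. After a twist $\cF$ is globally generated. Write it as a quotient of $\cO_S^M$, with $M>2\rk\cF$, and let $\varphi\colon S\to\mathrm{Gr}$ be the corresponding map to a Grassmannian.

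Let $Y=S\times\mathrm{Gr}$, let $V$ be the graph of $\varphi$ and $b=(c,\varphi(c))$. Here $e=\dim\mathrm{Gr}$. We have $\Gamma^3(V;b)\equiv0$, and $\Gamma^{e+3}(Y;b)\equiv0$ by the theorem on products in~\cite{OG}. The class of $\cN=\varphi^*T_{\mathrm{Gr}}$ in $K$-theory is $(M-\cF^\vee)\cdot\cF$. Hence
\[
s_2(\cN)=(M-2\rk\cF)\,\ch_2(\cF)\quad\text{modulo }\QQ c.
\]
For $m=e+3$ and $j=2$, condition~\eqref{segre} would force $s_2(\cN)\in\QQ c$. Therefore $\Gamma^{e+3}(X;a)\not\equiv0$.
\end{expl}

\end{document}
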